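\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Specialthm}{Theorem}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\KP}{\mathbb{KP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\ttau}{\widetilde{\tau}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The order of Seidel's projective twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

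\begin{abstract}
We determine the order of Seidel's twist of $T^*\RP^n$ in the compactly supported smooth mapping class group. For even $n\ge 4$ it is exactly $2^{n+2}$, while the order up to homotopy is $2^{\phi(n)+1}$, where $\phi$ is the Radon--Hurwitz function. For $n=2$, as for odd $n$, the smooth order is infinite. For $T^*\HP^n$ we bound the order on both sides by orders of stable cohomotopy Euler classes, and deduce from the Segal conjecture that it tends to infinity with $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we compute the order of the twist along a Lagrangian real projective space, regarded as a smooth mapping class, and we estimate the order of its quaternionic analogue. We first recall the problem and what is known about it.

\subsection{Projective twists}
Let $L$ be a projective space with its standard metric and let $D$ be the unit disc bundle of $T^*L$. Using the periodicity of the geodesic flow, Seidel \cite{Se} defined a symplectomorphism $\tau$ of $D$ which is the identity near $\partial D$. This \textbf{projective twist} generalizes the Dehn twist of $T^*S^n$. For $L=\RP^n$ it is the monodromy of the function $\sum z_i^2$ on $\C^{n+1}/\pm1$.

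Seidel showed that $\tau$ has infinite order up to symplectic isotopy. To know how much of this is a symplectic phenomenon, one must know which powers of $\tau$ are smoothly trivial. Write $\ord\tau$ for the order of $\tau$ in $\pi_0\Diff_\partial(D)$. Write $\ord_h\tau$ for the least $k>0$ such that $\tau^k$ is homotopic to the identity relative to $\partial D$.

\begin{Question}\label{qu}
What are $\ord\tau$ and $\ord_h\tau$? When they are finite, are they bounded independently of the dimension?
\end{Question}

\subsection{Earlier work}
For the Dehn twist of $T^*S^n$ the answer is recorded by Keating and Randal-Williams \cite{KRW}. The order is infinite for odd $n$. For even $n$ it is $2$, $4$ or $8$, and it depends on whether the Kervaire sphere is standard. For $\CP^n$, Seidel \cite{Se} showed that $\tau$ itself is smoothly trivial. The symplectic properties of projective twists have been studied further by Torricelli \cite{Tor}. As far as we know, the orders for $\RP^{2m}$, and for $\HP^n$ with $n\ge2$, have not been determined.

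The open books with monodromy $\tau^k$ are classical when $L=\RP^n$. They are the quotients of Brieskorn manifolds by free involutions, studied by Atiyah--Bott \cite{AB}, Giffen \cite{Gi}, Browder \cite{Br} and Kitada \cite{Ki}. Invariants of these closed manifolds bound $\ord\tau$ from below, and our lower bound is the fixed point argument of \cite{AB}. A classification of the closed manifolds does not by itself bound $\ord\tau$ from above, since a diffeomorphism between open books need not respect the pages. The upper bound is our main concern.

\subsection{Results}
Let $\phi(m)$ be the number of integers $0<i\le m$ with $i\equiv 0,1,2,4 \pmod 8$.

\begin{Specialthm}[Theorems \ref{th:homotopy} and \ref{th:main}]
Let $L=\RP^n$ with $n\ge4$ even. Then
$$\ord\tau=2^{n+2},\qquad \ord_h\tau=2^{\phi(n)+1}.$$
\end{Specialthm}

For example, the twist of $T^*\RP^8$ has smooth order $1024$ and homotopical order $32$. Its lift to $T^*S^8$ has smooth order $8$.

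The proof rests on the fact that the open book with monodromy $\tau$ is $\RP^{2n+1}$ (section \ref{se:geometry}). The homotopy class of $\tau^k$ is controlled by a stable cohomotopy class on $\RP^n$ (section \ref{se:homotopy}). The same class, on $\RP^{2n+1}$, controls the normal invariant (sections \ref{se:surgery} and \ref{se:real}). Its extension over one more cell removes the factors of two that could come from the Kervaire sphere and from pseudo-isotopy.

For odd $n$ the order is infinite for homological reasons (Proposition \ref{pr:class}). The remaining real case follows from a theorem of Baraglia \cite{Ba} on families of $4$-manifolds.

\begin{Specialthm}[Theorem \ref{th:plane}]
For $L=\RP^2$, the twist has infinite smooth order.
\end{Specialthm}

In section \ref{se:quat} we turn to $\HP^n$. Let $e_m$ be the stable cohomotopy Euler class of the $3$-plane bundle over $\HP^m$ whose sphere bundle is the twistor space $\CP^{2m+1}$.

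\begin{Specialthm}[Theorem \ref{th:quat}]
Let $L=\HP^n$. Then
$$\ord e_{n-1}\mid \ord_h\tau\mid\ord e_n\qquad\text{and}\qquad \ord_h\tau\mid\ord\tau\mid 2\ord e_{2n+1}.$$
All of these numbers are powers of two, and they tend to infinity with $n$.
\end{Specialthm}

So the second part of Question \ref{qu} has a negative answer even for simply connected $L$. In the quaternionic case we obtain neither a closed formula nor a rate of growth. We do not treat the Cayley plane.

\section{The geometric setting}\label{se:geometry}
Throughout, $\K$ is $\R$ or $\HH$. Let $\Gamma$ be the group of unit elements of $\K$, let $\g=\operatorname{Im}\K$ be its adjoint representation, and let $a=\dim_\R\K$. We use the same letter for a representation of $\Gamma$ and for the vector bundles associated with it. Corners are smoothed without comment.

\subsection{The twist}
Let $V=\K^{n+1}$, with $\Gamma$ acting on the right and with Hermitian product $\langle x,y\rangle=\sum\bar x_iy_i$. Put $L=S(V)/\Gamma$, $T=TL$ and $d=an=\dim L$. Then $D=\tD/\Gamma$, where
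$$\tD=\{(x,v)\in V\times V: |x|=1,\ \langle x,v\rangle=0,\ |v|\le1\}.$$
Let $p:\tD\to S(V)$ be the projection $(x,v)\mapsto x$. For $v\neq0$ the geodesic flow is
$$\sigma_s(x,v)=\Bigl(x\cos s+\frac{v}{|v|}\sin s,\ v\cos s-|v|\,x\sin s\Bigr).$$
Choose a smooth nonincreasing function $\theta=\theta(|v|)$ which equals $\pi$ near $0$ and $0$ near $1$. Since $\sigma_\pi=-1$, the map $\ttau=\sigma_\theta$ extends to a $\Gamma$-equivariant diffeomorphism of $\tD$. The twist $\tau$ is the diffeomorphism of $D$ which it induces.

\subsection{Bordism and cohomotopy}
For a vector bundle $\alpha$ over $Y$, let $\pi^{\alpha-i}(Y)$ be the group of stable classes of fibrewise pointed maps $Y\times S^i\to S^\alpha$. The \textbf{Euler class} of $\alpha$ is the class of the inclusion $Y\times S^0\to S^\alpha$. We write $e_m\in\pi^\g(\KP^m)$ for the Euler class of $\g$. Thus $e_m=1$ if $\K=\R$. A \textbf{linear unit} is an element of $\pi^0(Y)$ which comes from $[Y,O]$.

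For a virtual bundle $\zeta$ over $Y$, let $\Omega_i(Y;\zeta)$ be the bordism group of closed $i$-manifolds with a map to $Y$ and a stable isomorphism of the tangent bundle with the pullback of $\zeta$. If $Y$ is a compact $m$-manifold with a stable isomorphism $TY\cong\zeta+\alpha$, the Pontryagin--Thom construction gives
\begin{equation}\label{eq:PT}
\pi^{\alpha-i}(Y,\partial Y)\cong\Omega_{m-\operatorname{rk}\alpha+i}(Y;\zeta).
\end{equation}
Changing the stable isomorphism multiplies this identification by a linear unit.

Put $\xi=2V-2\g$, a virtual bundle over $B\Gamma=\KP^\infty$. Stably, $T\KP^{2n+1}=\xi+\g$ and $T=(\xi-V)+\g$. So (\ref{eq:PT}) gives homomorphisms
\begin{align*}
I&:\pi^{\g-i}(\KP^{2n+1})\to\Omega_{2d+1+i}(B\Gamma;\xi),\\
I'&:\pi^{\g-i}(L)\to\Omega_{d+1-a+i}(B\Gamma;\xi-V).
\end{align*}
The sphere bundle of $V$ over $B\Gamma$ is homotopy equivalent to $L$. Hence there is a Gysin sequence
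\begin{equation}\label{eq:gysin}
\Omega_{i+1}(B\Gamma;\xi)\xrightarrow{z}\Omega_{i+1-d-a}(B\Gamma;\xi-V)\xrightarrow{\delta}\Omega_i(L;\xi)\to\Omega_i(B\Gamma;\xi),
\end{equation}
where $z$ takes the zero set of a generic section of $V$. The subspace $L\subset\KP^{2n+1}$ is the zero set of such a section, so
\begin{equation}\label{eq:restrict}
z(I(b))=I'(u'\cdot b|_L)
\end{equation}
for a linear unit $u'$.

Let $\ell$ be the tautological line bundle on $\RP^m$. Let $t\in\pi^0(\RP^m)$ be the transfer of $1$ along the double cover, and put $\lambda=2-t$. Then $t^2=2t$, and hence $\lambda^2=2\lambda$.

\begin{Lemma}\label{le:RP}
Let $m>0$.
\begin{enumerate}
\item The kernel of $\pi^0(\RP^m)\to\Omega_m(\RP^\infty;(m+1)\ell)$ is generated by $t$.
\item If $m$ is even, the identity of the suspension spectrum of $\RP^m$ has order $2^{\phi(m)}$, and so does $\lambda$.
\item If $m$ is even, every linear unit $u$ on $\RP^m$ extends over every larger projective space, and $ut=\pm t$.
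\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The kernel is generated by the boundary of the $(m+1)$-cell. This is the double cover $S^m\to\RP^m$ with the bounding framing, which represents $t$.

(2) The first statement is a theorem of Toda \cite{To}. Since $\lambda$ vanishes at a point, it follows that $2^{\phi(m)}\lambda=0$. The image of $\lambda$ in $KO(\RP^m)$ is $1-\ell$, which has order $2^{\phi(m)}$ by Adams \cite{Ad}.

(3) By \cite{Fu}, $[\RP^m,O]\cong(\Z/2)^2$. It is generated by a constant reflection and the reflection in the line $\ell$, and both extend. It follows that $u$ pulls back to $\pm1$ on $S^m$, so $ut=\pm t$.
\end{proof}

\subsection{The open books $M_k$}
Let $X_+$ and $X_-$ be two copies of $X=D\times[0,1]$. Let $M_k$ be obtained by gluing their boundaries, using $\tau^k$ on $D\times\{1\}$ and the identity elsewhere. This is the open book with page $D$ and monodromy $\tau^k$. The same construction with $\ttau^k$ gives a principal $\Gamma$-bundle $\widetilde M_k\to M_k$.

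The manifold $M_1$ has an explicit model (compare \cite{CDK}). Put
$$\widetilde M=\{(x,y)\in S(V\oplus V):\operatorname{Im}\langle x,y\rangle=0\},\qquad M=\widetilde M/\Gamma.$$
Then $M\subset\KP^{2n+1}$ is the transverse zero set of a section of $\g$. So $M$ has a $\xi$-structure, and
\begin{equation}\label{eq:M}
[M]=I(e_{2n+1}).
\end{equation}
For $\K=\R$ we simply have $M=\RP^{2n+1}$.

Consider the function $q=|x|^2-|y|^2+2i\langle x,y\rangle$ from $\widetilde M$ to $\C$. The map $(x,y)\mapsto(x/|x|,y/|x|)$ identifies $q^{-1}[0,\infty)$ with $\tD$. The rotation
$$R_s(x,y)=(x\cos s-y\sin s,\ x\sin s+y\cos s)$$
multiplies $q$ by $e^{2is}$ and restricts to $\sigma_{-s}$ on $\partial\tD=q^{-1}(0)$. Therefore the maps $R_s\circ\sigma_{s(1-\theta/\pi)}$, for $0\le s\le\pi$, parametrize the pages of $\arg q$ and fix the binding. The last of them is $\ttau^{-1}$. Going around the pages in the appropriate direction, we get $M\cong M_1$ with $X_\pm=\{\pm\operatorname{Re}q\ge0\}$. Note that $X_+$ is a tubular neighbourhood of $L=\{y=0\}$.

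We call the $\xi$-structure which $X_-$ inherits from $M$ the \textbf{standard} one. After a homotopy, it is pulled back from $D$.

\begin{Lemma}\label{le:bordism}
For $k>0$, the manifold $M_k$ has a $\xi$-structure which is standard on $X_-$ and satisfies $[M_k]=k[M]$ in $\Omega_{2d+1}(B\Gamma;\xi)$.
\end{Lemma}
\begin{proof}
Choose disjoint arcs $J_0,\dots,J_k$ in the boundary of a disc $\Delta$. Give $D\times\Delta$ the structure pulled back from $D$. For $1\le i\le k$, attach a copy of $M\times[0,1]$ by identifying $X_-\times\{1\}$ with $D\times J_i$. The structures agree on these regions.

The boundary of the result consists of $k$ copies of $M$ and one more component. That component is obtained from the trivial open book $\partial(D\times\Delta)$ by inserting the monodromy $\tau$ at each of $J_1,\dots,J_k$. So it is $M_k$, and we may take $X_-=D\times J_0$.
\end{proof}

We give $M_k$ this structure from now on.

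\section{The homotopy class of the twist}\label{se:homotopy}
Here we attach a stable invariant to $\tau^k$. In the real case we then show that it decides whether $\tau^k$ is homotopically trivial, although the problem lies just outside the stable range.

\subsection{The stable invariant}
Let $E$ be the space of $\Gamma$-maps $\tD\to S(V)$ which agree with $p$ on $\partial\tD$. We base it at $p$. Its points can also be viewed as unit sections of $V$ over $D$.

Since $D\to L$ is a homotopy equivalence, a path in $E$ from $p$ to $p\ttau^k$ gives a homotopy from the identity to $\tau^k$ relative to $\partial D$. If $\K=\R$ the converse holds, because such a homotopy lifts to the double cover.

For $x\in S(V)$ we have $V=x\R\oplus x\g\oplus T_x$. Stereographic projection identifies $S(V)$ with $S^{T_x\oplus\g}$, sending $x$ to $\infty$ and $-x$ to $0$. Thus $E$ is the space of fibrewise pointed maps $S^T\to S^{T\oplus\g}$ over $L$. Stabilization gives maps
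$$S:\pi_iE\to\pi^{\g-i}(L).$$
We put $c_k=S(p\ttau^k)\in\pi^\g(L)$.

\begin{Lemma}\label{le:zero}
View $\gamma\in\pi_iE$ as a section of $V$ over $D\times[0,1]^i$, and join it to $p$ by a linear homotopy. After a small perturbation, the zero set of this homotopy represents $I'(u\cdot S(\gamma))$, where $u$ is a linear unit independent of $\gamma$.
\end{Lemma}
\begin{proof}
The homotopy vanishes exactly at time $1/2$ at the points where $\gamma=-p$. These form the preimage of $0\in S^{T\oplus\g}$, which is the Pontryagin--Thom manifold of $\gamma$. The unit compares the standard $\xi$-structure on $D$ with the one given by $TD\cong T\oplus T$.
\end{proof}

\begin{Proposition}\label{pr:class}
The classes $c_k$ are as follows.
\begin{enumerate}
\item If $\K=\HH$, then $c_k$ is a unit multiple of $ke_n$.
\item If $\K=\R$ and at least one of $n,k$ is odd, then $c_k\ne0$.
\item If $\K=\R$ and $n,k$ are even, then $c_k$ is a unit multiple of $(k/2)\lambda$.
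\end{enumerate}
\end{Proposition}
\begin{proof}
Consider the section of $V$ over $M_k$ which is $p$ on $X_-$ and which interpolates linearly between $p$ and $p\ttau^k$ on $X_+$. Lemmas \ref{le:zero} and \ref{le:bordism}, with (\ref{eq:restrict}) and (\ref{eq:M}), give
$$I'(uc_k)=z[M_k]=k\,z[M]=I'(ku'e_n).$$
If $\K=\HH$, then $L\to B\Gamma$ is $(d+3)$-connected, so $I'$ is injective. This proves (1).

Let $\K=\R$. On a fibre, $c_k$ is represented by the self-map
$$(\cos s,\ w\sin s)\mapsto(\cos ks,\ w\sin ks),\qquad 0\le s\le\pi,\quad w\in S^{n-1},$$
of $S^n$. Its degree is $\sum_{i=0}^{k-1}(-1)^{i(n-1)}$. This proves (2), and shows that the degree is zero in case (3). In that case Lemma \ref{le:RP} shows that $c_k$ is a unit multiple of $k-mt$ for some integer $m$. The degree forces $m=k/2$.
\end{proof}

\subsection{Desuspension}
For the rest of this section, $\K=\R$ and $n\ge4$ is even.

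\begin{Proposition}\label{pr:desusp}
The maps $S$ have the following properties.
\begin{enumerate}
\item The only element of $\pi_0E$ sent to zero by $S$ is the class of $p$.
\item The group $\pi^{-1}(L)$ is generated by $S(\pi_1E)$ together with the classes which extend over $\RP^{2n+1}$.
\end{enumerate}
\end{Proposition}

Let $\Phi$ be the homotopy fibre of the stabilization map $E\to\operatorname{Map}(L,QS^0)$ over the base point. We will bound $\pi_0\Phi$ from above and then show that the bound is attained.

\begin{Lemma}\label{le:four}
The set $\pi_0\Phi$ has at most four elements.
\end{Lemma}
\begin{proof}
The space $\Phi$ is the space of sections of a bundle over $L$. Its fibre $F$ is the homotopy fibre of $\Omega^US^U\to\Omega^UQS^U$, where $U=T_x$.

For $i\le3n-2$ there is an isomorphism, natural in the sphere $S^U$,
$$\pi_i(QS^U,S^U)\cong\pi_i^s\bigl((S^U\wedge S^U)_{h\Sigma_2}\bigr);$$
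see \cite{Mi}. Hence for $i\le n$ we have $\pi_iF\cong\pi^s_{i+1}(P_U)$, compatibly with the action of $O(U)$. Here $P_U$ is the Thom space of $U\otimes\ell$ over $\RP^\infty$. In particular $F$ is $(n-2)$-connected, and obstruction theory gives
$$|\pi_0\Phi|\le|H^{n-1}(L;\pi_{n-1}F)|\cdot|H^n(L;\pi_nF)|.$$
The coefficients are twisted. Since $n$ is even, the generator of $\pi_1L$ acts on them as a reflection $\rho$ of $U$.

On $\pi_{n-1}F=\Z$ the reflection acts by $-1$. By Poincar\'e duality, the first group is $H_1(L;\Z)=\Z/2$.

The bundle $U\otimes\ell$ is trivial over $\RP^1$, so the $(n+1)$-skeleton of $P_U$ is $S^n\vee S^{n+1}$. Let $\iota,\iota'$ be the two inclusions. The next cell has degree two on $S^{n+1}$. So $\pi_nF$ is generated by $\iota\eta$ and $\iota'$, and $2\iota'$ is a multiple of $\iota\eta$.

We trivialize $U\otimes\ell$ over $\RP^1$ by a half turn in each of $n/2$ orthogonal planes. In this trivialization $\rho$ becomes a constant reflection composed with a full turn in one plane. That loop generates $\pi_1SO(n)$, so $\rho(\iota')=-\iota'+\iota\eta$. By Poincar\'e duality, $H^n(L;\pi_nF)$ is the cokernel of $1+\rho$. This kills $\iota\eta$, so the second group has order at most two.
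\end{proof}

\begin{Lemma}\label{le:steenrod}
There is a homomorphism $o:\pi^{-1}(L)\to(\Z/2)^2$ which vanishes on $S(\pi_1E)$ and is surjective on the classes which extend over $\RP^{2n+1}$.
\end{Lemma}
\begin{proof}
We use cohomology mod $2$, so $H^*(L)=\Z/2[x]/(x^{n+1})$. The fibrewise mapping cone of $b\in\pi^{-1}(L)$ is a bundle of spectra over $L$ with cells in dimensions $0$ and $2$. Its cohomology is free over $H^*(L)$ on canonical classes $\mu_0,\mu_2$. We have
$$\Sq\,\mu_0=\mu_0+\vartheta(b)\mu_2$$
for an element $\vartheta(b)\in H^*(L)$, which is additive in $b$. Let $o(b)$ be the pair of coefficients of $x^{n-1}$ and $x^n$ in $w(T)\vartheta(b)$.

Smash the cone fibrewise with $S^T$. The generators become classes $\mu_n,\mu_{n+2}$ with
$$\Sq\,\mu_n=w(T)\bigl(\mu_n+\vartheta(b)\mu_{n+2}\bigr).$$
If $b=S(\gamma)$, these classes live on a space, namely the fibrewise cone of $\gamma$ with its base section collapsed. Then $\Sq^{n+1}\mu_n=\Sq^{n+2}\mu_n=0$, which says that $o(b)=0$.

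Now let $N$ be a complex line bundle over $\RP^{2n+1}$. Scalar multiplication is a loop of automorphisms of $N$. Applying the $J$-homomorphism to it gives $b_N\in\pi^{-1}(\RP^{2n+1})$. The cone of $b_N$ is the family of Thom spectra of $N\otimes H-N$ over $S^2$, where $H$ is the Hopf bundle. If $\sigma$ generates $H^2(S^2)$, then
$$w(N\otimes H-N)=1+\frac{\sigma}{1+c_1(N)}.$$
Thus $\vartheta(b_N)=(1+c_1(N))^{-1}$.

Recall that $w(T)=(1+x)^{n+1}$. For trivial $N$ we get $w(T)\vartheta=(1+x)^{n+1}$, so $o(b_N)=(\binom{n+1}{2},1)$. For $N=\ell\otimes\C$ we get $w(T)\vartheta=(1+x)^{n-1}$, so $o(b_N)=(1,0)$. These two vectors span $(\Z/2)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:desusp}]
The group $\pi^{-1}(L)=\pi_1\operatorname{Map}(L,QS^0)$ acts on $\pi_0\Phi$, and the stabilizer of the base point is $S(\pi_1E)$. By Lemma \ref{le:steenrod} this stabilizer has index at least four. By Lemma \ref{le:four} the index is exactly four and the action is transitive. Transitivity gives (1). The value of the index gives $S(\pi_1E)=\ker o$, and (2) follows.
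\end{proof}

\subsection{The homotopical order}

\begin{Theorem}\label{th:homotopy}
If $L=\RP^n$ with $n\ge4$ even, then $\ord_h\tau=2^{\phi(n)+1}$.
\end{Theorem}
\begin{proof}
By Proposition \ref{pr:desusp}(1), $\tau^k$ is homotopically trivial if and only if $c_k=0$. By Proposition \ref{pr:class}, this means that $k$ is even and $(k/2)\lambda=0$ on $\RP^n$. Now apply Lemma \ref{le:RP}(2).
\end{proof}

\section{From homotopies to isotopies}\label{se:surgery}
In this section $\K$ is $\R$ or $\HH$, and $d\ge4$ is even. So $D$ is orientable, $\pi_2D=0$, and $\pi_1D$ has order at most two.

\subsection{Results from manifold theory}
A \textbf{structure} on $X=D\times[0,1]$ is a homotopy equivalence from a smooth manifold to $X$ which is a diffeomorphism on the boundary. The Whitehead group of $\pi_1D$ vanishes. So, by the $s$-cobordism theorem, a structure determines a pseudo-isotopy class of diffeomorphisms of $D$. A homotopy from the identity to a diffeomorphism $\psi$, relative to $\partial D$, is a structure which determines the class of $\psi$. We use three further facts.

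\begin{enumerate}
\item[(a)] A structure has a normal invariant in $[X/\partial X,G/O]$. Two structures with the same normal invariant differ by the action of $L_{2d+2}(\Z[\pi_1D])$. This group is $\Z/2$, and its generator acts by connected sum with the Kervaire sphere \cite[Chapters 10 and 13A]{Wa}. The corresponding diffeomorphism of $D$ is supported in a disc. Its class in $\pi_0\Diff_\partial(D)$ is central and has order at most two.

\item[(b)] The classes in $\pi_0\Diff_\partial(D)$ which are pseudo-isotopic to the identity form a normal subgroup of order at most two. If $\pi_1D=1$, it is trivial by Cerf \cite{Ce}. If $\pi_1D=\Z/2$, then by \cite{HW,Ig} the group of components of the pseudo-isotopy space is an extension of $\mathrm{Wh}_2(\Z/2)$ by a quotient of $\mathrm{Wh}_1^+(\Z/2;\Z/2)=\Z/2$. Moreover $\mathrm{Wh}_2(\Z/2)=0$ by \cite{Du}.

\item[(c)] An element $w\in[X/\partial X,\Top/O]$ gives a new smoothing of $X$, and hence a structure. Its normal invariant is the image of $w$ in $[X/\partial X,G/O]$. There is a homomorphism
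$$\beta:[X/\partial X,\Top/O]\to\pi_0\Diff_\partial(D)$$
such that $\beta(w)$ lies in the pseudo-isotopy class determined by this structure.
\end{enumerate}

The map $\beta$ is the boundary homomorphism from $\pi_1(\mathrm{Homeo}_\partial(D)/\Diff_\partial(D))$. Smoothing theory identifies this group with $\pi_1$ of a space of sections over $D$ with fibre $\Top(2d)/O(2d)$. That group is $[X/\partial X,\Top/O]$, because $\Top(2d)/O(2d)\to\Top/O$ is $(2d+2)$-connected. See \cite{BL} and \cite[Essay V]{KS}.

\subsection{Normal invariants}
A \textbf{trivialization} of $\tau^k$ is a unit section $r$ of $V$ over $M_k$ which equals $p$ on $X_-$. This is the same thing as a path in $E$ from $p$ to $p\ttau^k$. It determines a structure $f_r:X_+\to X_-$ which extends the gluing map of $M_k$ and is covered by a map of $\Gamma$-bundles. It also lifts the map $M_k\to B\Gamma$ to $L$, and so defines a class
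$$x(r)=[M_k,r]\in\Omega_{2d+1}(L;\xi)\cong\pi^0(X,\partial X).$$
Here, and below, we identify $X$ with $X_-$ and use (\ref{eq:PT}). For $y\in\pi^0(X,\partial X)$, we regard $1+y$ as an element of $[X/\partial X,SG]$.

\begin{Lemma}\label{le:normal}
Up to inversion, the normal invariant of $f_r$ is the image of $1+\varepsilon x(r)$ in $[X/\partial X,G/O]$. The sign $\varepsilon=\pm1$ depends only on orientation conventions.
\end{Lemma}
\begin{proof}
The $\xi$-structure on $M_k$ gives a stable bundle map $TX_+\to TX_-$ covering $f_r$. On the boundary it agrees with the derivative of the gluing map, once the collar direction is reversed. So $f_r$ is a tangential normal map relative to the boundary. The normal invariant of such a map lifts to $SG$, and the lift is the cohomotopy class dual to its bordism class \cite[section 2]{MTW}. The difference between this class and that of the identity is represented, up to sign, by the closed manifold $X_+\cup X_-\to X_-$. This is $x(r)$.
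\end{proof}

\begin{Proposition}\label{pr:criterion}
Let $r$ be a trivialization of $\tau^k$ and let $m$ be even. Suppose that the image of $1+\varepsilon x(r)$ in $[X/\partial X,G/O]$ lifts to an element $w\in[X/\partial X,\Top/O]$ with $mw=0$. Then $\tau^{mk}$ is smoothly isotopic to the identity.
\end{Proposition}
\begin{proof}
By Lemma \ref{le:normal} and facts (a), (b) and (c), we can write
$$\tau^k=\beta(w)^{\pm1}\kappa\kappa'$$
in $\pi_0\Diff_\partial(D)$, where $\kappa$ and $\kappa'$ are central and have order at most two. Now take the $m$th power.
\end{proof}

\section{Real projective spaces}\label{se:real}
This section proves the following result. Throughout, $\K=\R$ and $M=\RP^{2n+1}$.

\begin{Theorem}\label{th:main}
If $L=\RP^n$ with $n\ge4$ even, then $\ord\tau=2^{n+2}$.
\end{Theorem}

\subsection{The lower bound}
We follow the treatment of Brieskorn involutions in \cite{AB}.

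\begin{Proposition}\label{pr:lower}
If $\tau^k$ is smoothly isotopic to the identity, then $2^{n+2}$ divides $k$.
\end{Proposition}
\begin{proof}
Let $B$ be the compact Milnor fibre of $w^k+z_0^2+\dots+z_n^2$. The involution $g(w,z)=(w,-z)$ has exactly $k$ fixed points on $B$. The boundary of $B$ is the $k$-fold cyclic cover of $S^{2n+1}$ branched along $\{\sum z_i^2=0\}$. It is therefore equivariantly diffeomorphic to $\widetilde M_k$.

An isotopy from $\tau^k$ to the identity lifts to $\tD$ and identifies $\widetilde M_k$ equivariantly with $\partial(\tD\times\Delta)$. We obtain a closed manifold $Y=B\cup(\tD\times\Delta)$ of dimension $2n+2$, to which $g$ extends with no further fixed points. Since $Y$ is $2$-connected, it has a unique spin structure, and $g$ lifts to it.

The canonical bundle $K$ of $B$ is trivialized by the residue form, on which $g$ acts by $-1$. Over $B$ the spinor bundle is $\Lambda^{0,*}\otimes K^{1/2}$. We choose the lift $\hat g$ which multiplies the trivializing section of $K^{1/2}$ by $i$. Then $\hat g^2=-1$ over $B$, and hence over $Y$. In the Atiyah--Bott formula all fixed points make the same contribution, so the trace of $\hat g$ on the index of the Dirac operator is $\pm ik/2^{n+1}$.

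Let $m_\pm\in\Z$ be the multiplicities of the eigenvalues $\pm i$ of $\hat g$ in this index. Since $\dim Y\equiv2\pmod4$, we have $m_++m_-=\hat A(Y)=0$. So the trace is $2im_+$, and $k=\pm2^{n+2}m_+$.
\end{proof}

\subsection{Choosing the trivialization}
By Lemma \ref{le:bordism}, every class $x(r)$ maps to $k[M]$ in $\Omega_{2n+1}(\RP^\infty;\xi)$. We now show that there is no other constraint.

\begin{Proposition}\label{pr:realize}
Suppose that $\tau^k$ is homotopically trivial, and that $y\in\Omega_{2n+1}(L;\xi)$ maps to $k[M]$. Then $y=x(r)$ for some trivialization $r$ of $\tau^k$.
\end{Proposition}
\begin{proof}
Choose a trivialization $r_0$. We may assume that it equals $p$ near $D\times\{0\}\subset X_+$. By (\ref{eq:gysin}), $y-x(r_0)=\delta(c)$ for some $c\in\Omega_{n+1}(\RP^\infty;\xi-V)$.

We claim that $c$ lies in the image of $I'$. Write $\Z^-$ for the nontrivial local system with fibre $\Z$. It is the orientation system of $\xi-V=(n+1)\ell$, so
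$$\Omega_{n+1}(\RP^\infty,L;\xi-V)\cong H_{n+1}(\RP^\infty,L;\Z^-).$$
As $n+1$ is odd, $H_{n+1}(\RP^\infty;\Z^-)=0$. The image of $c$ in the relative group factors through this homology group, so it vanishes. This proves the claim.

Let $u,u'$ be the linear units of Lemma \ref{le:zero} and of (\ref{eq:restrict}). Both extend over $\RP^{2n+1}$ by Lemma \ref{le:RP}(3). So Proposition \ref{pr:desusp}(2) lets us write
$$c=I'(u\cdot S(\gamma))+I'(u'\cdot b|_L)$$
with $\gamma\in\pi_1E$ and $b\in\pi^{-1}(\RP^{2n+1})$. The second term is $z(I(b))$, and is killed by $\delta$.

Let $r$ be obtained from $r_0$ by inserting the loop $\gamma$ next to $D\times\{0\}$. Up to sign, $x(r)-x(r_0)$ is the image under $\delta$ of the zero set of the linear homotopy from $r_0$ to $r$. By Lemma \ref{le:zero} this is $\pm\delta(c)$. Replacing $\gamma$ by its inverse if necessary, we get $x(r)=y$.
\end{proof}

\subsection{The upper bound}
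Put $j=\lfloor n/4\rfloor\ge1$, so that $n\le8j\le2n$, and let
$$P=\RP^{2n+2}/\RP^{8j},\qquad P'=\RP^{2n+1}/\RP^{8j}.$$
Since $\phi(8j)=4j$, the class $2^{4j}\lambda\in\pi^0(\RP^{2n+2})$ vanishes on $\RP^{8j}$. Choose a lift of it,
$$y\in\pi^0(\RP^{2n+2},\RP^{8j}).$$

\begin{Lemma}\label{le:top}
The map $1+\varepsilon y:P\to SG$ becomes null-homotopic in $G/\Top$.
\end{Lemma}
\begin{proof}
The reduced homology of $P$ is a finite $2$-group, so we may localize at $2$. There $G/\Top$ is a product of Eilenberg--MacLane spaces, by means of classes
$$\mathsf k\in H^{4*-2}(G/\Top;\Z/2),\qquad \mathsf l\in H^{4*}(G/\Top;\Z_{(2)}).$$
Under Whitney sum, $\mathsf k$ is additive and $\mathsf l(f\oplus f')=\mathsf l(f)+\mathsf l(f')+8\,\mathsf l(f)\mathsf l(f')$; see \cite{MS,MM}.

In these degrees and with these coefficients, the cohomology of $P$ injects into that of $\RP^{2n+2}$. The latter is killed by $2$ in positive degrees, so $\mathsf k$ and $\mathsf l$ vanish on every square in $[\RP^{2n+2},SG]$. It therefore suffices to show that $1+\varepsilon2^{4j}\lambda$ is a square. We have
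$$(1+c\lambda)^2=1+2(c+c^2)\lambda.$$
The equation $c+c^2=\varepsilon2^{4j-1}$ has a $2$-adic solution by Hensel's lemma. As the order of $\lambda$ is a power of two, a sufficiently close integer $c$ gives a square root.
\end{proof}

\begin{Lemma}\label{le:order}
Let $m=2$ if $n=4j$, and $m=8$ if $n=4j+2$. Then $m$ times the inclusion $P'\to P$ is stably null-homotopic.
\end{Lemma}
\begin{proof}
If $n=4j$, this is the inclusion of the bottom cell in a mod $2$ Moore space. If $n=4j+2$, then $P$ is the Thom space of $(8j+1)\ell$ over $\RP^5$. Since $8\ell$ is stably trivial there, $P$ is stably $\Sigma^{8j}\RP^6$. Its identity has order $2^{\phi(6)}=8$ by Lemma \ref{le:RP}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $k=2^{4j+1}$. Since $\phi(n)\le4j$, Theorem \ref{th:homotopy} shows that $\tau^k$ is homotopically trivial. Consider the map
$$\chi:X/\partial X=M/X_+\simeq\RP^{2n+1}/\RP^n\longrightarrow P'\longrightarrow P.$$
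The class $\chi^*y\in\pi^0(X,\partial X)$ maps to $2^{4j}\lambda=k-(k/2)t$ in $\pi^0(M)$. By Lemma \ref{le:RP}(1), the corresponding element of $\Omega_{2n+1}(L;\xi)$ maps to $k[M]$. Proposition \ref{pr:realize} gives a trivialization $r$ of $\tau^k$ with $x(r)=\chi^*y$.

By Lemma \ref{le:top}, the image of $1+\varepsilon y$ in $[P,G/O]$ lifts to some $w\in[P,\Top/O]$. Since $\Top/O$ is an infinite loop space, Lemma \ref{le:order} gives $m\cdot\chi^*w=0$. By Proposition \ref{pr:criterion}, $\tau^{mk}$ is smoothly trivial. In both cases $mk=2^{n+2}$. Together with Proposition \ref{pr:lower}, this proves the theorem.
\end{proof}

\begin{Remark}
The number $2^{n+2}$ is also the order of $[M]$ in $\Omega_{2n+1}(\RP^\infty;\xi)$. This is a form of Landweber's theorem \cite{La} on the degrees of equivariant maps on fixed spheres, conjectured by Bredon. So a power of $\tau$ is smoothly trivial exactly when its open book bounds as a $\xi$-manifold.
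\end{Remark}

\section{The real projective plane}\label{se:plane}
The formula of Theorem \ref{th:main} would predict order $16$ for $n=2$. Gauge theory rules this out. Arguments of this kind for other boundary twists appear in \cite{KLMM}.

We need the following special case of \cite[Theorem 1.1]{Ba}. Consider a smooth bundle over a compact base, whose fibre is a closed simply connected $4$-manifold with $b^+=0$. Give its vertical tangent bundle a spin$^c$ structure whose Dirac operator has index zero on each fibre. Then the index bundle has vanishing first Chern class.

\begin{Theorem}\label{th:plane}
If $L=\RP^2$, then $\ord\tau=\infty$.
\end{Theorem}
\begin{proof}
We have $\CP^2=D\cup\nu$, where $\nu$ is a tubular neighbourhood of a conic $C$. The geodesic flow on $\partial D$, which has period $\pi$, rotates the fibres of $\partial\nu\to C$.

Suppose that $\tau^k$ is smoothly trivial. The maps $\sigma_{sk(\theta-\pi)}$, for $0\le s\le1$, form a path in $\Diff(D)$ from the identity to $\tau^k$. Follow it by an isotopy back to the identity which is fixed near $\partial D$. The resulting loop extends to a loop in $\Diff(\CP^2)$ which rotates the fibres of $\nu$ through $k$ full turns.

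Let $Z\to S^2$ be the bundle defined by this loop. It contains $C\times S^2$, with a normal bundle of bidegree $(4,\pm k)$. Let $\omega\in H^2(Z)$ be the class dual to this submanifold, and write $p_1=p_1(Z)$. Since $p_1(C\times S^2)=0$, we have
$$\omega^3=p_1\omega=\pm8k.$$

Choose a vertical spin$^c$ structure whose first Chern class $c$ restricts to the hyperplane class on the fibre. Its Dirac operator has index zero on each fibre. By the families index theorem, the index bundle has degree $(c^3-p_1c)/48$.

Let $b\in H^2(Z)$ be dual to a fibre. Since $b^2=0$, $c^2b=1$ and $p_1b=3$, the number $c^3-p_1c$ does not change when a rational multiple of $b$ is added to $c$. So we may compute it with $\omega/2$ in place of $c$. The degree is then $\pm(k-4k)/48=\mp k/16$. Reversing the orientation of the fibres makes $b^+=0$ and only changes the sign of the index. Baraglia's theorem now gives $k=0$.
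\end{proof}

\section{Quaternionic projective spaces}\label{se:quat}
Now let $\K=\HH$, so that $d=4n$.

\subsection{The Euler classes}

\begin{Proposition}\label{pr:euler}
The order of $e_m\in\pi^\g(\HP^m)$ is a power of two, and it tends to infinity with $m$.
\end{Proposition}
\begin{proof}
Let $u\in\pi^0(\HP^m)$ be the linear unit given by the automorphism $-1$ of $\g$. Then $ue_m=e_m$. Since $u$ has degree $-1$, the class $1+u$ is nilpotent. So $2^Ne_m=(1+u)^Ne_m=0$ for large $N$.

As $e_{m+1}$ restricts to $e_m$, the orders are nondecreasing. Suppose that $ke_m=0$ for all $m$. Let $Q\subset\Gamma$ be the quaternion group of order $8$. Let $A$ be the group of stable $Q$-maps $S^0\to S^\g$, and let $e\in A$ be the inclusion. Pulling back along $S^{4m+3}/Q\to\HP^m$, we find that $ke$ maps to zero in $\pi^\g(S^{4m+3}/Q)$ for every $m$.

Let $\mathfrak I$ be the augmentation ideal of the Burnside ring of $Q$. The Segal conjecture, proved by Carlsson \cite{Ca}, gives an isomorphism
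$$\varprojlim_N A/\mathfrak I^NA\cong\varprojlim_m\pi^\g(S^{4m+3}/Q);$$
see \cite{AHJM} for this form of the statement. So $ke\in\mathfrak I^NA$ for every $N$.

Since $\g^Q=0$, the degree on $Q$-fixed points is a homomorphism $A\to\Z$ which sends $e$ to $1$. A finite $Q$-set and its fixed set have the same cardinality mod $2$, so this homomorphism sends $\mathfrak I^NA$ into $2^N\Z$. Hence $k=0$.
\end{proof}

\subsection{Bounds for the order}

\begin{Theorem}\label{th:quat}
If $L=\HP^n$ with $n\geq1$, then
$$\ord e_{n-1}\mid \ord_h\tau\mid\ord e_n\qquad\text{and}\qquad \ord_h\tau\mid\ord\tau\mid 2\ord e_{2n+1}.$$
In particular, both orders of $\tau$ are powers of two, and they tend to infinity with $n$.
\end{Theorem}
\begin{proof}
Suppose that $\tau^k$ is homotopically trivial. Lift the homotopy equivariantly to $\tD$, relative to $\partial\tD$. It joins $\ttau^k$ to a gauge transformation, so $c_k$ is represented by a map of the form $(x,v)\mapsto x\,g(x,v)$ with $g(x,v)\in\Gamma$. This map takes values in $S^\g\subset S^{T\oplus\g}$. Over $\HP^{n-1}$ the bundle $T$ has a nowhere vanishing section, so the inclusion of $S^\g$ is fibrewise null-homotopic there. By Proposition \ref{pr:class}(1), $ke_{n-1}=0$.

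The map $\Omega^dS^{d+3}\to QS^3$ is $(d+5)$-connected, so $S:\pi_0E\to\pi^\g(L)$ is bijective. Thus $ke_n=0$ implies that $\tau^k$ is homotopically trivial.

Finally, suppose that $ke_{2n+1}=0$. By (\ref{eq:M}) and Lemma \ref{le:bordism}, $M_k$ bounds a $\xi$-manifold $W$ of dimension $2d+2$. After surgery below the middle dimension, we may assume that $W\to B\Gamma$ is $(d+1)$-connected. Since $X_+\to B\Gamma$ is $(d+3)$-connected, the pair $(W,X_+)$ is $d$-connected. By duality, $H^i(W,X_-)$ vanishes with all coefficients for $i>d+1$.

The bundle $V$ has rank $d+4$. So there is no obstruction to extending the unit section $p$ from $X_-$ over $W$. Its restriction to $M_k$ is a trivialization $r$ with $x(r)=0$. Proposition \ref{pr:criterion}, with $w=0$ and $m=2$, shows that $\tau^{2k}$ is smoothly trivial.

The last assertion follows from Proposition \ref{pr:euler}.
\end{proof}

\end{document}
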